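\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OPE}{\mathrm{OPE}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The Second-Quantized Kolmogorov-Chentsov Theorem in All Scaling Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam showed that an operator product expansion with factorized nearest neighbor bounds allows one to multiply random distributions on $\R^d$, provided all scaling dimensions are below $\frac d2$. We remove the restriction on dimensions. If the product has dimension below $\frac d2$, it exists however singular the factors are, and it converges almost surely in H\"older spaces. Otherwise, in the absence of logarithmic corrections and under a clustering condition, its normalized fluctuations are white noise. We then prove the nearest neighbor bounds, which he conjectured, for every reflection positive conformally invariant random field with all moments and a gapped dimension spectrum. For such fields the dichotomy needs no further hypothesis, and the threshold $\frac d2$ is sharp for every scaling operator. As an application, we treat the critical planar Ising model.
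\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Products of random distributions and the threshold $\frac d2$}

Let $\phi$ be the Gaussian random distribution on $\R^d$ with covariance $|x-y|^{-2[\phi]}$, where $0<[\phi]<\frac d2$, and let $\phi_\delta$ be its mollification at scale $\delta$. The behavior of $\phi_\delta^2-\E\phi_\delta^2$ is decided by the dimension $2[\phi]$ of the square. Below $\frac d2$, it converges to a random distribution. At or above $\frac d2$, its variance diverges, and after normalization it converges in law to white noise~\cite{DM,Ta,BM}.

Abdesselam~\cite[Theorem 1]{Ab} showed that the first half of this statement does not depend on Gaussianity: it follows from Wilson's operator product expansion (OPE). His theorem has two limitations. Every field involved must have dimension below $\frac d2$. Moreover, the input is an infinite family of bounds on correlations in which many pairs of points collapse at once. He verified these bounds for the Gaussian field and conjectured them in general~\cite[Conjecture 1]{Ab}.

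We remove the first limitation. We also remove the second for conformal field theories (CFTs), which were the main target of~\cite{Ab}, when they are given by a reflection positive random field. The next four subsections contain the definitions, and the results are in \S\ref{results}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\B(x,r)$ for an open ball, $\B=\B(0,1)$, and $f_x^\delta(y)=\delta^{-d}f((y-x)/\delta)$. The letter $K$ denotes a constant. The notation $a\lesssim b$ means that $a\le K\Lambda^k b$ whenever $\Lambda\ge1$ and all points and supports concerned lie in $\B(0,\Lambda)$. Here $K$ and $k$ may depend on labels, exponents, mollifiers and the number of factors. They do not depend on points, scales or the test function $f$. An inequality containing $\epsilon$ is asserted for every small $\epsilon>0$.

\subsection{OPE structures and nearest neighbor bounds}\label{opesec}

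We follow~\cite{Ab}. An \emph{OPE structure} has an alphabet $\cA$ with a distinguished label $\one$, and dimensions $[A]\ge0$ with $[\one]=0$. Each set $\cA(\Delta)=\{A:[A]\le\Delta\}$ is finite. It has correlations $\langle\cO_{A_1}(x_1)\cdots\cO_{A_n}(x_n)\rangle$, which are smooth real functions of distinct points. They are unchanged when factors are permuted or a factor $\cO_\one$ is deleted, and the empty correlation is $1$. Finally, it has coefficients $\cC_{AB}^C(y,x)$, smooth for $y\ne x$. We require
\begin{equation}\label{Cbd}
|\partial_x^\alpha\cC_{AB}^C(y,x)|\lesssim|y-x|^{[C]-[A]-[B]-|\alpha|-\epsilon}
\end{equation}
for $\alpha=0$, and for all $\alpha$ if $[C]\ge\frac d2$. Correlations extend by multilinearity to the formal expressions
\[
\OPE_{AB}^\Delta(y,x)=\cO_A(y)\cO_B(x)-\sum_{C\in\cA(\Delta)}\cC_{AB}^C(y,x)\cO_C(x),\qquad
\CZ_B(y,x)=\cO_B(y)-\cO_B(x).
\]

For distinct points $x_1,\dots,x_n$, $n\ge2$, put $\ell_i=\min_{j\ne i}|x_i-x_j|$. Attach to each $x_i$ a factor $P_i$ and a weight $w_i$ from the following table. The labels and the level $\Delta\in\{[C]:C\in\cA\}$ may depend on $i$.
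\[
\begin{array}{c|c}
P_i&w_i\\ \hline
\cO_B(x_i)&\ell_i^{-[B]-\epsilon}\\
\OPE_{AB}^\Delta(y_i,x_i)&|y_i-x_i|^{\Delta+\gamma-[A]-[B]}\,\ell_i^{-\Delta-\gamma-\epsilon}\\
\CZ_B(y_i,x_i)&|y_i-x_i|^{\gamma}\,\ell_i^{-[B]-\gamma-\epsilon}
\end{array}
\]
The \emph{enhanced factorized nearest neighbor bound} (EFNNB) says that for each list of factors there are $\eta,\gamma>0$, independent of $\epsilon$, such that
\begin{equation}\label{efnnb}
|\langle P_1\cdots P_n\rangle|\lesssim w_1\cdots w_n\qquad\text{whenever all }|y_i-x_i|\le\eta\ell_i .
\end{equation}
The case where all factors are of the first kind is the \emph{basic} bound (BFNNB). Both $\eta$ and $\gamma$ can be decreased, so finitely many lists can share them. A correlation with one factor is estimated by adding $\cO_\one$ at a fixed distance.

\subsection{Incarnations with contact terms}\label{incsec}

A field of dimension at least $\frac d2$ can be a random distribution, as derivatives show. Its moments then need not be integrals of the pointwise correlations. We leave their parts on the diagonals unspecified, except for their size.

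Let $\cB\subset\cA$ be finite and contain $\one$. An \emph{incarnation} of $\cB$ is a family $(\cO_B)_{B\in\cB}$ of random tempered distributions, with moments of all orders, which has two properties.

\smallskip\noindent{\bf I1:} Let $f_i\in C_c^\infty$. If each $f_i$ with $[B_i]\ge\frac d2$ has support disjoint from all the other supports, then
\begin{equation}\label{inc}
\E\prod_i\cO_{B_i}(f_i)=\int\prod_i dx_i\,f_i(x_i)\ \Big\langle\prod_i\cO_{B_i}(x_i)\Big\rangle .
\end{equation}

\noindent{\bf I2:} If $[B]\ge\frac d2$, then for all $p$, all $\delta\le1$ and all smooth $f$ supported in $\bar\B$,
\begin{equation}\label{size}
\|\cO_B(f_x^\delta)\|_p\lesssim\delta^{-[B]-\epsilon}\|f\|_{C^r},\qquad r=r(p,\epsilon).
\end{equation}

When all dimensions are below $\frac d2$, this is the notion of~\cite{Ab}, by density of $C_c^\infty$ in $\mathcal S$. A \emph{polynomial localized in} a set is a polynomial in smeared fields whose test functions have compact support in that set.

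\subsection{The renormalized product}\label{prodsec}

Let $A,B\in\cB$, $C_*\in\cA\setminus\cB$ and $\Delta=[C_*]$. Assume that $\cA'=\cA(\Delta)\setminus\{C_*\}\subset\cB$. Let $\rho,\rho'$ be smooth functions supported in $\bar\B$. If a label in $\{A,B\}\cup\cA'$ has dimension at least $\frac d2$, we split points, that is, we take $\rho$ and $\rho'$ with disjoint supports. For $0<\delta\le1$ put
\begin{gather*}
g_C(z)=(\rho')_x^\delta(z)\int dy\ \rho_x^\delta(y)\,\cC_{AB}^C(y,z),\qquad Y_\delta(x)=\int dz\ g_{C_*}(z),\\
\cN_\delta(x)=\cO_A(\rho_x^\delta)\,\cO_B((\rho')_x^\delta)-\sum_{C\in\cA'}\cO_C(g_C),\qquad
M_\delta(x)=\frac{\cN_\delta(x)}{Y_\delta(x)} .
\end{gather*}
We assume the non-degeneracy condition
\begin{equation}\label{nondeg}
|Y_\delta(x)|^{-1}\lesssim\delta^{[A]+[B]-\Delta-\epsilon}.
\end{equation}
For $\rho=\rho'\ge0$ of integral one, it follows from the pointwise lower bound on $\cC_{AB}^{C_*}$ assumed in~\cite{Ab}, and $M_\delta$ is the product studied there. We check in \S\ref{sepsec} that $M_\delta(x)$ is well defined and has a version smooth in $(\delta,x)$. We use this version and write $M_\delta(f)=\int dx\,M_\delta(x)f(x)$.

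\subsection{Conformal random fields}\label{cftdef}

Let $\phi\neq0$ be a real random distribution with moments of all orders, and let $[\phi]>0$. A M\"obius map $g$ whose pole lies outside the support of $f\in C_c^\infty$ acts by $(gf)(gx)=|\det g'(x)|^{[\phi]/d-1}f(x)$. We call $\phi$ a \emph{unitary conformal random field} if
\begin{itemize}
\item $\E\prod_i\phi(gf_i)=\E\prod_i\phi(f_i)$ whenever all $gf_i$ are defined;
\item $\E[\theta F\cdot F]\ge0$ for every polynomial $F$ localized in an open half-space, where $\theta$ is the reflection in its boundary.
\end{itemize}
By the first condition $g$ acts on polynomials, and preserves $\|\cdot\|_p$ for even $p$. Let $T_{x,r}$ be the action of $y\mapsto x+ry$, and let $S_\delta=T_{0,\delta}$.

Let $\cP$ be the space of polynomials localized in $\B$. Fix a M\"obius map $g_0$ from $\B$ onto a half-space. Put
\[
(F,G)=\E[\theta g_0F\cdot g_0G],\qquad|F|=(F,F)^{1/2}\le\|F\|_2 .
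\]
Dividing by null vectors and completing gives the Hilbert space $\cH$ of radial quantization. On it $S_\delta=\delta^D$ for $\delta\le1$, with $D\ge0$ self-adjoint (see \S\ref{radial}). We call $\phi$ \emph{gapped} if $D$ has compact resolvent and $\ker D$ consists of the constants. We then fix an orthonormal basis $(e_A)_{A\in\cA}$ with $De_A=[A]e_A$ and $e_\one=1$. Spectral projections are written $\Pi_{\le\Delta}$, $\Pi_{>\Delta}$, and so on.

Let $e\in\ker(D-\Delta)$, possibly $e=0$. A \emph{regularization} of $e$ at dimension $\Delta$ is any $F\in\cP$ with $\Pi_{\le\Delta}F=e$. Regularizations exist, because $\cP$ is dense and $\Pi_{\le\Delta}$ has finite rank. The corresponding renormalized product is
\begin{equation}\label{MF}
M^F_\delta(x)=\delta^{-\Delta}\,T_{x,\delta}F .
\end{equation}

\subsection{Statement of results}\label{results}

In the first two theorems we assume (\ref{Cbd}), (\ref{efnnb}) and the setting of \S\ref{incsec} and \S\ref{prodsec}. We write $\cC^{-s}$ for the Besov space $B^{-s}_{\infty,\infty}$.

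\begin{Theorem}\label{below}
Let $\Delta<\frac d2$, with $[A]$ and $[B]$ arbitrary.
\begin{enumerate}
\item As $\delta\to0$ through real values, $M_\delta$ converges almost surely in $\mathcal S'$ to a random distribution $\cO_{C_*}$. For $s>\Delta$ and $\chi\in C_c^\infty$, the norm $\|\chi(M_\delta-\cO_{C_*})\|_{\cC^{-s}}$ tends to $0$ almost surely and in every $L^p$, $p<\infty$.
\item Let $p$ be even, and let $\gamma$ be valid in (\ref{efnnb}) for the lists of $p$ factors $\OPE_{AB}^\Delta$ or $\CZ_{C_*}$. For $f\in\mathcal S$ and $\kappa<\min\{\gamma,\frac d2-\Delta\}$, one has $\|M_\delta(f)-\cO_{C_*}(f)\|_p=O(\delta^\kappa)$.
\item The limit does not depend on $A,B,\rho,\rho'$. It is almost surely a Borel function of the fields of $\cB$, and the same holds for the restrictions to any open set.
\item Adding $\cO_{C_*}$ gives an incarnation of $\cB\cup\{C_*\}$.
\end{enumerate}
\end{Theorem}

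This contains~\cite[Theorem 1]{Ab}, and the kernel hypotheses SH1 and SH2 of that paper are not needed. There, convergence is proved for one test function at a time along a geometric sequence of scales, and the proof gives the rate $\delta^{\kappa/p}$.

We say that the fields \emph{cluster} if, for some $q\in[2,\infty)$ and all $x\ne y$,
\begin{equation}\label{cluster}
\lim_{h\to0}\ \sup|\mathrm{Cov}(F,G)|=0 .
\end{equation}
The supremum is over polynomials localized in $\B(x,h)$ and $\B(y,h)$ respectively, with $\|F\|_q,\|G\|_q\le1$. This rules out a random global amplitude, which would produce a mixture of white noises. Put
\[
a_\delta=\delta^{\frac d2-\Delta}\ \text{ if }\Delta>\tfrac d2,\qquad a_\delta=\sqrt{\log(1/\delta)}\ \text{ if }\Delta=\tfrac d2,\qquad W_\delta=M_\delta/a_\delta .
\]

\begin{Theorem}\label{above}
Let $\Delta\ge\frac d2$. Assume that (\ref{Cbd}), (\ref{efnnb}), (\ref{size}) and (\ref{nondeg}) hold with $\epsilon=0$, and that the fields cluster.
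\begin{enumerate}
\item Every sequence $\delta\to0$ has a subsequence along which $\E W_\delta(f)^2\to\int dx\,vf^2$ for all $f\in C_c^\infty$, where $v\ge0$ is a locally bounded function.
\item Along such a subsequence $W_\delta$ converges to white noise of intensity $v$. That is, each $W_\delta(f)$ converges, in law and in moments, to the centered Gaussian of variance $\int dx\,vf^2$.
\item Suppose each field of $\cB$ has dimension below $\frac d2$ or is a derivative of one that has. Then the noise is independent of the original fields: for every integrable $G$,
\[
\E\big[G\,e^{iW_\delta(f)}\big]\longrightarrow\E[G]\ e^{-\frac12\int dx\,vf^2}.
\]
\end{enumerate}
\end{Theorem}

The next theorem assumes neither an OPE nor any bound on correlations.

\begin{Theorem}\label{cft}
Let $\phi$ be a gapped unitary conformal random field.
\begin{enumerate}
\item There is an OPE structure on $\cA$ with
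\[
\langle\cO_{A_1}(x_1)\cdots\cO_{A_n}(x_n)\rangle=\lim_{\delta\to0}\E\big[M^{F_1}_\delta(x_1)\cdots M^{F_n}_\delta(x_n)\big]
\]
for all regularizations $F_i$ of $e_{A_i}$. It satisfies (\ref{Cbd}) and the EFNNB in all scaling dimensions, with $\epsilon=k=0$ and $\eta=\frac1{24}$. One can take any $\gamma\le1$ not exceeding the spectral gaps above the levels $\Delta$ in the list.
\item If $\Delta<\frac d2$, then for every regularization $F$ of $e$, $M^F_\delta$ converges as in parts (1) and (2) of Theorem~\ref{below}, with $\gamma$ the gap above $\Delta$. The limit depends only on $e$ and is a local function of $\phi$. These limits form an incarnation of $\{A:[A]<\frac d2\}$.
\item If $\Delta\ge\frac d2$, then $M^F_\delta/a_\delta$ converges as $\delta\to0$ to white noise of constant intensity $v(F)\ge0$, given by (\ref{intensity}). If $[\phi]<\frac d2$, the noise is independent of $\phi$.
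\item For every $\Delta$ and every regularization $F$ of $e$, there is another regularization $F'$ of $e$ such that $\delta^{\Delta-\frac d2}(M_\delta^{F'}-M_\delta^F)$ converges to a nonzero white noise. If $\Delta>\frac d2$, then $v(F)>0$ outside a proper affine subspace of the regularizations.
\end{enumerate}
In particular, the regularizations of a scaling operator all converge in probability to a common limit if and only if its dimension is below $\frac d2$. The exponent $\frac d2-\Delta$ in the rate of convergence cannot be improved.
\end{Theorem}

Part (1) proves \cite[Conjecture 1]{Ab} for these theories. Without conformal invariance we obtain a reduction. Call an OPE structure \emph{reflection positive} if two conditions hold. First, its correlations are invariant under Euclidean motions, with $O(d)$ acting by a continuous representation on the span of the labels of each dimension. Second, $\langle P\,\theta P\rangle\ge0$ for every reflection $\theta$ and every real linear combination $P$ of products of fields on one side of its mirror.

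\begin{Theorem}\label{four}
Let $d\ge2$. Consider a reflection positive OPE structure which satisfies (\ref{Cbd}) and the BFNNB, and has $\cC_{B\one}^C=\one\{B=C\}$ for $[C]\le[B]$. Suppose that for all $A,B$ and $N\ge0$ there is $\eta>0$ such that
\begin{equation}\label{mirror}
\big\langle\OPE^N_{AB}(y,x)\ \theta\,\OPE^N_{AB}(y,x)\big\rangle^{1/2}\lesssim|y-x|^{N-[A]-[B]}\,\ell^{-N-\epsilon}
\end{equation}
whenever $|y-x|\le\eta\ell$, where $\ell$ is the distance from $x$ to the mirror. Then the EFNNB holds.
\end{Theorem}

Condition (\ref{mirror}) involves at most four points. Masses and logarithms are allowed.

\subsection{Wider context and structure of the article}

\subsubsection{Relation to other work}
The framework, Lemma~\ref{pinsum} and the splitting (\ref{split}) come from~\cite{Ab}. White noise limits are classical for functionals of Gaussian fields~\cite{BM}, and they also occur for complex multiplicative chaos~\cite{LRV}. For the planar Ising model, Jiang~\cite{Ji} proved a central limit theorem for the total lattice energy. Garban and Kupiainen~\cite{GK} ask which CFT fields are random distributions. They give evidence that the Ising energy is not one, and remark that its natural lattice normalization leads to white noise. Gubinelli and Paulovics~\cite{GP} treat singular composite fields of the sine-Gordon model as martingales indexed by the scale.

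Radial quantization and the control of one OPE channel by the Cauchy-Schwarz inequality are standard~\cite{LM,Ma,PRER}. See~\cite{KQR} for power law bounds on four-point functions and the difficulties with more points. The EFNNB needs the full gain at many collapsing pairs simultaneously. We obtain it by combining reflection positivity with H\"older's inequality.

\subsubsection{Where the methods come from}
The main difficulty in~\cite{Ab} is caused by configurations where several mollified products overlap. We avoid them with the observation of Gressman, Pierce, Roos and Yung~\cite{GPRY} that products with distinct indices control a sum, up to its square function. This is why contact terms do no harm. The use of a quadratic variation in Theorem~\ref{above} is in the spirit of McLeish~\cite{Mc}, and the independence argument is R\'enyi's criterion~\cite{Re}. The norms in \S\ref{cftsec} are of the kind used in real interpolation~\cite{BL}. Theorem~\ref{four} uses repeated reflections, as do chessboard estimates~\cite{FILS}.

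\subsubsection{What is not proved}
Theorem~\ref{above} does not cover logarithmic corrections. The intensity $v$ can vanish, for instance for a derivative of a convergent product, and we do not then identify the next order. Outside the setting of Theorem~\ref{cft}, we do not prove the conjecture of~\cite{Ab}.

\subsubsection{Structure of the article}
The moment inequality is in \S\ref{warm}, and its hypotheses are derived from the OPE in \S\ref{sepsec}. Theorems~\ref{below} and~\ref{above} are proved in \S\ref{mainsec}, Theorem~\ref{cft} in \S\ref{cftsec}, and Theorem~\ref{four} in \S\ref{foursec}. The Ising model is treated in \S\ref{ising}.

\section{A warm-up: moments from separated points}\label{warm}

In this section $U$ is a ball of radius $\lambda$, $\beta\ge0$, $\delta\ge0$, and
\[
\omega(u)=(\delta+|u|)^{-\beta}\,\one\{|u|\le2\lambda\},\qquad J=\|\omega\|_{L^2}.
\]
If $\beta<\frac d2$, then $J\le K\lambda^{\frac d2-\beta}$ uniformly in $\delta$.

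\begin{Lemma}\label{pinsum}
For $n\ge2$, one has $\int_{U^n}\prod_i dx_i\,(\delta+\ell_i)^{-\beta}\le K(\lambda^{d/2}J)^n$.
\end{Lemma}

\noindent{\bf Proof:}
The integrand is at most $\sum_\tau\prod_i\omega(x_i-x_{\tau(i)})$, where $\tau$ runs over maps without fixed points. Each component of the graph of $\tau$ is a cycle with trees attached. Integrate the vertices of the trees, leaves first. Each gives at most $\|\omega\|_{L^1}\le K\lambda^{d/2}J$. In a cycle of length $m\ge2$, integrate one vertex by Cauchy-Schwarz, which gives $J^2$. The remaining path gives $\|\omega\|_{L^1}^{m-2}|U|$.
\qed

\medskip
The indicator that $j_1,\dots,j_n$ are distinct is the determinant of the matrix $\one\{j_i=j_{i'}\}$. Hence, for a finite array of real numbers,
\begin{equation}\label{newton}
\sum_{j_1,\dots,j_n\ \mathrm{distinct}}\ \prod_{i=1}^nX_{i,j_i}=\sum_{\pi\in\mathfrak S_n}\mathrm{sgn}(\pi)\prod_{c\ \text{cycle of }\pi}\Big(\sum_j\prod_{i\in c}X_{i,j}\Big).
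\end{equation}
The identity permutation gives $\prod_i\sum_jX_{i,j}$. A cycle of length $m\ge2$ contributes at most $V^{m/2}$ in absolute value, where $V=\max_i\sum_jX_{i,j}^2$.

\begin{Proposition}\label{moment}
Let $p\ge2$ be even, $R\ge1$ and $\delta>0$. Let $\xi$ be a measurable random function on $U$ such that $\|\xi(x)\|_p\le\Gamma\delta^{-\beta}$ for all $x$, and
\[
\Big|\E\prod_{i=1}^p\xi(x_i)\Big|\le\Gamma^p\prod_{i=1}^p\ell_i^{-\beta}\qquad\text{whenever }\min_i\ell_i\ge R\delta .
\]
Then $\|\xi(f)\|_p\le K\Gamma\lambda^{d/2}J\|f\|_{L^\infty}$ for $f$ supported in $U$, with $K=K(d,p,R,\beta)$. If $p=2$, then also $\|\xi(f)\|_2\le K\Gamma J\|f\|_{L^2}$.
\end{Proposition}

\noindent{\bf Proof:}
For $p=2$ the hypotheses give $|\E\xi(x)\xi(y)|\le K\Gamma^2\omega(x-y)^2$, so the last claim is Young's inequality. For the first claim let $\Gamma=\|f\|_{L^\infty}=1$. If $\lambda<\delta$, Minkowski's inequality suffices.

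If $\lambda\ge\delta$, tile space by cubes of side $\delta$. Color them with boundedly many colors, so that cubes of the same color are at distance at least $R\delta$. It is enough to treat the cubes $Q_j$ of one color. Put $X_j=\xi(f\one_{Q_j})$, $\Sigma=\sum X_j$ and $V=\sum X_j^2$. Let $\Sigma_p$ be the sum of $X_{j_1}\cdots X_{j_p}$ over distinct indices. By (\ref{newton}),
\[
|\Sigma^p-\Sigma_p|\le K\sum_{m=2}^p|\Sigma|^{p-m}V^{m/2}\le\tfrac12\Sigma^p+KV^{p/2}.
\]
Thus $\E\Sigma^p\le2\E\Sigma_p+K\E V^{p/2}$. Only separated points occur in $\E\Sigma_p$, so Lemma~\ref{pinsum} bounds it. Finally,
\[
\|V\|_{p/2}\le\sum_j\|X_j\|_p^2\le K(\lambda/\delta)^d\delta^{2d-2\beta}\le K\lambda^dJ^2 .
\]
\qed

\medskip
Let $B\in\cB$ have $[B]<\frac d2$. By (\ref{inc}), the BFNNB, Lemma~\ref{pinsum} with $\delta=0$ and Young's inequality,
\begin{equation}\label{low}
\|\cO_B(f)\|_p\lesssim\lambda^{d-[B]-\epsilon}\|f\|_{L^\infty},\qquad\|\cO_B(f)\|_2\lesssim\|f\|_{L^2}
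\end{equation}
for $f$ supported in a ball of radius $\lambda$. So $\cO_B(f)$ extends to bounded Borel $f$ of compact support. By interpolation, the extension is continuous into every $L^p$ under bounded almost everywhere convergence within a compact set. Formula (\ref{inc}) remains valid for such $f$.

\section{From the OPE to separated moments}\label{sepsec}

Write $\dot M_\delta=\delta\partial_\delta M_\delta$. Let $M'_\delta$ be the product obtained from another choice of $A,B,\rho,\rho'$.

\begin{Proposition}\label{sep}
The field $M_\delta(x)$ has a version smooth in $(\delta,x)$. For all $n$ and $p$ there are $R,\gamma>0$ with the following properties.

\smallskip\noindent{\bf M1:} $\|M_\delta(x)\|_p+\|\dot M_\delta(x)\|_p\lesssim\delta^{-\Delta-\epsilon}$.

\smallskip\noindent{\bf M2:} If $\min\ell_i\ge R\max\delta_i$, then $|\E\prod_{i=1}^nM_{\delta_i}(x_i)|\lesssim\prod_i\ell_i^{-\Delta-\epsilon}$. Also $|\E M_\delta(x)|\lesssim1$.

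\smallskip\noindent{\bf M3:} Let $\xi$ be $\dot M_\delta$ or $M_\delta-M_\delta'$, and let $0<\kappa<\gamma$. If $\min\ell_i\ge R\delta$, then $|\E\prod_{i=1}^n\xi(x_i)|\lesssim\prod_i\delta^\kappa\ell_i^{-\Delta-\kappa-\epsilon}$.

\smallskip\noindent{\bf M4:} Insert in the expectation (\ref{inc}) factors $M_\delta(f_j)$, where each $f_j$ is bounded and has compact support disjoint from all the other supports. As $\delta\to0$, the result converges to the right-hand side of (\ref{inc}) with the corresponding factors $\cO_{C_*}$ inserted.

\smallskip
If the hypotheses hold with $\epsilon=0$, so do these bounds.
\end{Proposition}

\noindent{\bf Proof:}
Either the points are split or $[A]+[B]<d$, so all powers of $|y-z|$ below are integrable. By (\ref{Cbd}), $g_C=\delta^{[C]-[A]-[B]-\epsilon}\tilde g_x^\delta$ with $\|\tilde g\|_{L^\infty}\lesssim1$. If $C\in\cA'$ has $[C]\ge\frac d2$, the points are split, and $\|\tilde g\|_{C^r}\lesssim1$ as well. Now (\ref{size}), (\ref{low}) and H\"older's inequality give
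\[
\|\cN_\delta(x)\|_p\lesssim\delta^{-[A]-[B]-\epsilon},\qquad|Y_\delta(x)|\lesssim\delta^{\Delta-[A]-[B]-\epsilon}.
\]
Both quantities are bilinear in the mollifiers, and the bounds involve only $C^r$ norms of these. Hence $Y$ is smooth in $(\delta,x)$, and $\cN$ is smooth with values in $L^2$. Sobolev embedding gives a smooth version. The operator $\delta\partial_\delta$ replaces $\rho\otimes\rho'$ by a sum of two products with no larger supports. So $\dot\cN$ and $\dot Y$ obey the same bounds, and (\ref{nondeg}) gives M1.

Consider a moment in which $\bar\B(x,\delta)$ is disjoint from the other supports. By I1, we may compute it by replacing $\cN_\delta(x)$, inside the correlation, by
\begin{equation}\label{split}
Y_\delta(x)\cO_{C_*}(x)+\int dy\,dz\ \rho_x^\delta(y)(\rho')_x^\delta(z)\Big[\OPE_{AB}^\Delta(y,z)+\cC_{AB}^{C_*}(y,z)\,\CZ_{C_*}(z,x)\Big].
\end{equation}
The same holds for $\dot\cN$, with $\dot Y$ and the differentiated kernel. Thus $M_\delta(x)$ becomes $\cO_{C_*}(x)$ plus remainders. In $M_\delta-M'_\delta$ and in $\dot M=\dot\cN/Y-\cN\dot Y/Y^2$, the terms $\cO_{C_*}(x)$ cancel and only remainders are left.

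Expand the product and apply the EFNNB to each term. For large $R$ its proximity conditions hold. Moving reference points from $x_i$ to $z_i$ changes the $\ell_i$ by bounded factors. After integration over $y,z$ and use of (\ref{Cbd}) and (\ref{nondeg}), a remainder at $x_i$ contributes
\[
\delta_i^{\gamma-\epsilon}\ell_i^{-\Delta-\gamma-\epsilon}=(\delta_i/\ell_i)^{\gamma-\epsilon}\,\ell_i^{-\Delta-2\epsilon}.
\]
This proves M2 and M3. In M4 the $\ell_i$ of the inserted points are bounded below, and the other weights are integrable by Lemma~\ref{pinsum}. So every term containing a remainder tends to $0$.
\qed

\section{Proof of the dichotomy}\label{mainsec}

\subsection{Below the threshold: proof of Theorem~\ref{below}}\label{belowsec}

Let $p$ be even and $0<\kappa<\min\{\gamma,\frac d2-\Delta\}$. By M1 and M3, Proposition~\ref{moment} applies to $\xi=\dot M_\delta$ and to $\xi=M_\delta-M'_\delta$, with $\beta=\Delta+\kappa+\epsilon<\frac d2$ and $\Gamma\lesssim\delta^\kappa$. For $f$ supported in a fixed ball and $\lambda\le1$ we get
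\begin{equation}\label{incr}
\|\xi(f_x^\lambda)\|_p\lesssim\delta^\kappa\lambda^{-\Delta-\kappa-\epsilon}\|f\|_{L^\infty}.
\end{equation}

The norm $\|T\|_{\cC^{-s}}$ is bounded by a constant times $\sup2^{-js}|T(\psi_x^{2^{-j}})|$. The supremum is over $j\ge0$, $x\in2^{-j}\mathbb Z^d$, and a finite family of compactly supported wavelets and scaling functions $\psi$~\cite{Me}. Bounding the supremum by a sum gives
\[
\E\|\chi\dot M_\delta\|_{\cC^{-s}}^p\lesssim\delta^{\kappa p}\sum_{j\ge0}2^{jd}\,2^{-jp(s-\Delta-\kappa-\epsilon)}.
\]
Given $s>\Delta$, the sum converges if $p$ is large and then $\kappa,\epsilon$ are small. So $\int_0^1\frac{d\delta}\delta\|\chi\dot M_\delta\|_{\cC^{-s}}$ is in $L^p$, and $\chi M_\delta$ converges in $\cC^{-s}$, almost surely and in $L^p$.

Let $\chi$ run over a partition of unity by integer translates. The $L^p$ norms of $\sup_\delta\|\chi M_\delta\|_{\cC^{-s}}$ grow polynomially with the translation. Almost surely, so do these suprema themselves. This gives convergence in $\mathcal S'$ and proves (1). Integrating (\ref{incr}) in $\delta$ with $\lambda=1$, and summing over the partition, proves (2).

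The bound (\ref{incr}) for $M_\delta-M'_\delta$ shows that the limit is unique. For $f\in C_c^\infty$, the variable $\cO_{C_*}(f)$ is an $L^2$ limit of polynomials localized in any neighborhood of the support of $f$. Since the spaces of distributions are standard Borel, the Doob-Dynkin lemma gives (3).

For (4), note that M1, M2 and Proposition~\ref{moment} give (\ref{low}) for $M_\delta$, uniformly in $\delta$, and hence for $\cO_{C_*}$. By M4, formula (\ref{inc}) holds for the enlarged family when all supports are disjoint. In the general case, tile space by cubes $Q$ of side $h$. For the factors of dimension below $\frac d2$, put $X_{i,Q}=\cO_{B_i}(f_i\one_Q)$, and leave the other factors unchanged. Formula (\ref{inc}) holds for each term with distinct cubes, by smooth approximation from inside the cubes. By (\ref{low}), $\|\sum_QX_{i,Q}^2\|_p=O(h^{d-2\beta})$ for some $\beta<\frac d2$. So (\ref{newton}) shows that the sum over distinct cubes converges in $L^2$ to the full product as $h\to0$. The integrals converge by Lemma~\ref{pinsum} and dominated convergence.
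\qed

\subsection{At and above the threshold: proof of Theorem~\ref{above}}\label{abovesec}

We work in a fixed bounded region, with $\delta\le\frac12$. Apply Proposition~\ref{moment} with $\beta=\Delta$, for which $J\le Ka_\delta$. For $f$ supported in a cube of side $h$ we get
\begin{equation}\label{Wbd}
\|W_\delta(f)\|_p\le Kh^{d/2}\|f\|_{L^\infty},\qquad\|W_\delta(f)\|_2\le K\|f\|_{L^2}.
\end{equation}

\noindent{\bf The intensity.}
By (\ref{Wbd}), along a subsequence the covariance operators converge weakly on $L^2$ of every ball. By M2 and $a_\delta\to\infty$, the limiting covariance of two functions with disjoint compact supports is zero. By inner regularity, the limit operator commutes with multiplication by indicator functions. It is therefore a multiplication operator. This proves (1).

\smallskip\noindent{\bf Gaussianity.}
Let $W$ be $W_\delta$ or $W_\delta-W_{\delta'}$, and put $b=\E W(f)^2$. Tile space by cubes $Q$ of side $h$, and let $Q^-$ be the concentric cube of side $(1-h)h$. Put
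\[
X_Q=W(f\one_{Q^-}),\qquad\Sigma=\sum_QX_Q,\qquad V=\sum_QX_Q^2 .
\]
Write $o(1)$ for a quantity which vanishes when first $\delta,\delta'\to0$ and then $h\to0$. By (\ref{Wbd}), the variables $W(f)$, $\Sigma$ and $V$ are bounded in every $L^p$. Moreover,
\[
\|\Sigma-W(f)\|_p=o(1),\qquad\Big\|\sum_QX_Q^m\Big\|_p\le Kh^{\frac{md}2-d}=o(1)\quad(m\ge3).
\]
For fixed $h$ and distinct cubes, M2 gives $\E[X_{Q_1}\cdots X_{Q_n}]\to0$ for every $n\ge1$. In particular $\E V=b+o(1)$.

When $\delta,\delta'<h$, the variable $h^{-d}X_Q^2$ is a limit in $L^q$ of polynomials localized within distance $h$ of $Q$, and its $L^q$ norm is bounded. Let $Q(x)$ be the cube containing $x$. Then
\[
\mathrm{Var}\,V=\int dx\,dy\ \mathrm{Cov}\big(h^{-d}X_{Q(x)}^2,\,h^{-d}X_{Q(y)}^2\big)=o(1)
\]
by (\ref{cluster}) and dominated convergence. Hence $\|V-b\|_p=o(1)$ for all $p$.

Take expectations in (\ref{newton}) with $X_{i,Q}=X_Q$. The left side is $o(1)$. On the right, only permutations with cycles of length one and two survive. Therefore
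\[
\E H_n(W(f),b)=o(1)\quad(n\ge1),\qquad H_n(t,b)=\sum_{m\le n/2}\frac{(-1)^m\,n!}{2^m\,m!\,(n-2m)!}\,b^mt^{n-2m}.
\]
This expectation does not depend on $h$, so it tends to $0$ as $\delta,\delta'\to0$. The $H_n$ are the Hermite polynomials of variance $b$, and $b$ is bounded. By induction on $n$, each moment of $W(f)$ differs from the Gaussian moment of variance $b$ by a quantity tending to $0$. The method of moments gives (2), and also
\begin{equation}\label{char}
\E e^{iW(f)}-e^{-\frac12\E W(f)^2}\longrightarrow0 .
\end{equation}

\noindent{\bf Independence.}
We first show that $W_\delta(f)\to0$ weakly in $L^2$. These variables lie in the closed span of the products $G=\prod_i\cO_{B_i}(f_i)$ with all $[B_i]\le\beta$, for some $\beta<\frac d2$. Let $G_Q$ be obtained from $G$ by setting each $f_i$ to zero on the cube concentric with $Q$ of side $3h$. By (\ref{low}), $\|G-G_Q\|_2\le Kh^{d-\beta}$. By M4, $\E[W_\delta(f\one_Q)G_Q]\to0$. Summing over $Q$ and using (\ref{Wbd}), we get
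\[
\limsup_{\delta\to0}|\E[W_\delta(f)G]|\le Kh^{-d}\,h^{d/2}\,h^{d-\beta}.
\]
The right side tends to $0$ with $h$, which proves the weak convergence.

Now let $\zeta$ be a weak $L^2$ limit of $e^{iW_\delta(f)}$ along a further subsequence. By (\ref{char}) and the weak convergence,
\[
\E|\zeta|^2=\lim_{\delta'}\lim_\delta\E e^{i(W_\delta(f)-W_{\delta'}(f))}=e^{-\int dx\,vf^2}=|\E\zeta|^2 .
\]
So $\zeta$ is constant. This proves (3) for $G\in L^2$, and by density for $G\in L^1$.
\qed

\section{Conformal random fields: proof of Theorem~\ref{cft}}\label{cftsec}

\subsection{Radial quantization}\label{radial}

By the closed graph theorem, $f\mapsto\phi(f)$ is continuous from $C_c^\infty$ to every $L^p$. The map $I=g_0^{-1}\theta g_0$ is the inversion in the unit sphere, and $S_\delta IS_\delta=I$. Applying $g_0S_\delta g_0^{-1}$ inside the expectation therefore gives $(S_\delta F,G)=(F,S_\delta G)$. Iterating Cauchy-Schwarz gives
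\[
|S_\delta F|\le|F|^{1-2^{-m}}\,|S_\delta^{2^m}F|^{2^{-m}}\le|F|^{1-2^{-m}}\|F\|_2^{2^{-m}},
\]
so $|S_\delta F|\le|F|$. Thus the $S_\delta$ form a strongly continuous semigroup of symmetric contractions, and $S_\delta=\delta^D$.

Let $g$ be a M\"obius map with $g\bar\B$ bounded. If $F\in\cP$ and $G$ is localized outside $g\bar\B$, then
\begin{equation}\label{key}
|\E[gF\cdot G]|\le|F|\,\|G\|_2 .
\end{equation}
Indeed, $g_0g^{-1}$ sends the two factors to opposite half-spaces, and we apply Cauchy-Schwarz for the reflection positive form.

Since $\E F=(1,F)$, the vector $F-\E F$ is orthogonal to $\ker D$. Let $\Delta_0>0$ be a lower bound for the nonzero eigenvalues. For $G$ localized outside $\bar\B(x,r)$ and $h\le r$, (\ref{key}) gives
\begin{equation}\label{cftcluster}
|\mathrm{Cov}(T_{x,h}F,G)|\le(h/r)^{\Delta_0}\|F\|_2\|G\|_2 .
\end{equation}
So $\phi$ clusters.

\subsection{A norm for which correlations factorize}

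Take disjoint closed balls $\bar\B(x_i,r_i)$, $1\le i\le n$. For $F_i\in\cP$ put $\cE(F_1,\dots,F_n)=\E\prod_iT_{x_i,r_i}F_i$. By (\ref{key}) and H\"older's inequality, for each $i$,
\begin{equation}\label{oneslot}
|\cE(F_1,\dots,F_n)|\le|F_i|\prod_{j\ne i}\|F_j\|_{2n}.
\end{equation}
The geometric mean of these $n$ bounds is $\prod_i|F_i|^{1/n}\|F_i\|_{2n}^{1-1/n}$. For $\psi\in\cH$ we therefore define
\[
\tn\psi_n=\inf\Big\{\sum_{m\ge0}|F_m|^{1/n}\|F_m\|_{2n}^{1-1/n}\ :\ F_m\in\cP,\ \ \psi=\sum_{m\ge0}F_m\text{ in }\cH\Big\}.
\]
This quantity increases with $n$, dominates $|\psi|$, and is countably subadditive. So $\cK_n=\{\psi:\tn\psi_n<\infty\}$ is a Banach space. On $\cP$ we have $\tn F_n\le\|F\|_{2n}$.

Extend $\cE$ to $\cK_n^n$ by inserting such series. The multiple series converges absolutely. Summing first over the $i$-th index and using (\ref{oneslot}) shows that the result does not depend on the series chosen for $\psi_i$. We obtain
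\begin{equation}\label{factor}
|\cE(\psi_1,\dots,\psi_n)|\le\prod_i\tn{\psi_i}_n ,
\end{equation}
uniformly in the balls. We say that $\psi_i$ is \emph{placed} in $\B(x_i,r_i)$. Placing $\psi$ in $\B(x,\delta r)$ is the same as placing $S_\delta\psi$ in $\B(x,r)$.

The exponent $1/n$ seems to lose most of the decay of $S_\delta$. The next lemma shows that nothing is lost when the spectrum is discrete.

\begin{Lemma}\label{spectral}
Each $e_A$ belongs to every $\cK_n$. For $\beta\ge0$ there is $K=K(n,\beta)$ such that
\[
\tn{S_\delta\Pi_{\ge\beta}\psi}_n\le K\delta^\beta\,\tn\psi_n\qquad(\psi\in\cK_n,\ 0<\delta\le1).
\]
\end{Lemma}

\noindent{\bf Proof:}
If $G\in\cP$ and $\Pi_{<N}G=0$, then
\begin{equation}\label{crude}
\tn{S_\delta G}_n\le\delta^{N/n}|G|^{1/n}\|G\|_{2n}^{1-1/n}.
\end{equation}
Let $N>n[A]$ and choose $F_A\in\cP$ with $\Pi_{<N}F_A=e_A$. The polynomial $G_A=2^{[A]}S_{1/2}F_A-F_A$ satisfies $\Pi_{<N}G_A=0$. Telescoping gives
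\begin{equation}\label{series}
e_A=F_A+\sum_{m\ge0}2^{m[A]}S_{2^{-m}}G_A\qquad\text{in }\cH .
\end{equation}
By (\ref{crude}), $e_A\in\cK_n$ and $\tn{S_\delta(F_A-e_A)}_n\le K\delta^{N/n}$.

Make this choice with $N=n^2\beta$ for the finitely many $A$ with $[A]<n\beta$. For $F\in\cP$ put $c_A=(e_A,F)$ and $G=F-\sum_{[A]<n\beta}c_AF_A$. Then $\Pi_{<n\beta}G=0$. Since $|c_A|\le|F|\le\|F\|_{2n}$, we have $|G|\le K|F|$ and $\|G\|_{2n}\le K\|F\|_{2n}$. Now write
\[
\Pi_{\ge\beta}F=G+\sum_{[A]<n\beta}c_A(F_A-e_A)+\sum_{\beta\le[A]<n\beta}c_Ae_A .
\]
Apply $S_\delta$. Use (\ref{crude}) for the first term, the bound after (\ref{series}) for the second, and $S_\delta e_A=\delta^{[A]}e_A$ for the third. Each has norm at most $K\delta^\beta|F|^{1/n}\|F\|_{2n}^{1-1/n}$. Summing over a series for $\psi$ finishes the proof.
\qed

\subsection{Products of two fields}

Let $u,u'$ be such that the closed balls of radius $\frac18$ around them are disjoint and contained in $\B$. For $F,G\in\cP$ put $P_{u,u'}(F,G)=T_{u,1/8}F\cdot T_{u',1/8}G\in\cP$.

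\begin{Lemma}\label{product}
The map $P_{u,u'}$ extends to a bilinear contraction $\cK_{4n}\times\cK_{4n}\to\cK_n$. The function
\[
\Psi_{AB}(u,u')=8^{[A]+[B]}P_{u,u'}(e_A,e_B)
\]
is smooth with values in every $\cK_n$.
\end{Lemma}

\noindent{\bf Proof:}
Let $P=P_{u,u'}(F,G)$ and $F'\in\cP$. Apply (\ref{key}) with $g=g_0T_{u,1/8}$. This gives
\begin{equation}\label{weak}
|(F',P)|\le|F|\,\|G\|_4\|F'\|_4 ,
\end{equation}
and the same bound holds with $F$ and $G$ exchanged. Take $F'=P$ and multiply the two bounds. We get $|P|\le(|F||G|)^{1/4}(\|F\|_8\|G\|_8)^{3/4}$, and hence
\[
|P|^{1/n}\|P\|_{2n}^{1-1/n}\le\big(|F||G|\big)^{\frac1{4n}}\big(\|F\|_{8n}\|G\|_{8n}\big)^{1-\frac1{4n}}.
\]
So the extension can be defined by series. By (\ref{weak}), it does not depend on the series chosen.

For smoothness, insert (\ref{series}) for $e_A$ and $e_B$. The term of index $(m,m')$ has $\cK_n$ norm $O(2^{-c(m+m')})$, where $c$ can be made arbitrarily large by increasing $N$. A translation derivative of $S_\delta G$ is $\delta^{-1}S_\delta$ applied to a fixed polynomial. Hence the derivatives of order $j$ of this term in $(u,u')$ are $O(2^{(j+[A]+[B])(m+m')})$ in $L^{2n}$, and so in $\cK_n$. This exponent does not depend on $N$. On a ball we have the interpolation inequality $\|\cdot\|_{C^j}\le K\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2j}}^{1/2}$. It shows that the series converges in $C^j$ once $N$ is large.
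\qed

\medskip
Placing $P_{u,u'}(\psi,\psi')$ in $\B(x,r)$ is the same as placing $\psi$ in $\B(x+ru,r/8)$ and $\psi'$ in $\B(x+ru',r/8)$. This is clear for polynomials, and it passes to the absolutely convergent series.

\subsection{The OPE structure and the EFNNB}

Define $\langle\prod_i\cO_{A_i}(x_i)\rangle$ by placing $r_i^{-[A_i]}e_{A_i}$ in disjoint closed balls $\bar\B(x_i,r_i)$. The value does not depend on the radii. It is symmetric, and factors $\cO_\one$ can be deleted.

Fix $u$ with $|u|=\frac12$. For $|y-x|\le r/8$, the factor $\cO_B(y)$ amounts to placing $r^{-[B]}\Psi_{\one B}(u,(y-x)/r)$ in $\B(x,r)$. By Lemma~\ref{product} and (\ref{factor}), the correlations are smooth. Also, $\CZ_B(y,x)$ amounts to placing in $\B(x,r)$ a vector of $\cK_n$ norm at most
\begin{equation}\label{czn}
K|y-x|\,r^{-[B]-1}.
\end{equation}

For $y\ne x$ put $s=2|y-x|$ and $u=(y-x)/s$, and define
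\[
\cC_{AB}^C(y,x)=s^{[C]-[A]-[B]}\,\big(e_C,\Psi_{AB}(u,0)\big).
\]
This is a smooth homogeneous function of $y-x$, so (\ref{Cbd}) holds with $\epsilon=k=0$. For $r\ge s$, the product $\cO_A(y)\cO_B(x)$ amounts to placing $s^{-[A]-[B]}S_{s/r}\Psi_{AB}(u,0)$ in $\B(x,r)$. The terms subtracted in $\OPE_{AB}^\Delta(y,x)$ are exactly the components of this vector along the $e_C$ with $[C]\le\Delta$. Let $\gamma$ be at most the gap above $\Delta$. By Lemma~\ref{spectral}, what is left has norm
\begin{equation}\label{open}
s^{-[A]-[B]}\,\tn{S_{s/r}\Pi_{>\Delta}\Psi_{AB}(u,0)}_n\le Ks^{-[A]-[B]}(s/r)^{\Delta+\gamma}.
\end{equation}
Now take $r_i=\ell_i/3$, so that the closed balls are disjoint. For $|y_i-x_i|\le\ell_i/24$, the bounds (\ref{factor}), (\ref{czn}) and (\ref{open}) give the EFNNB with $\epsilon=k=0$.

Finally, let $F$ be a regularization of $e$, and let $\delta\le r$. The factor $M_\delta^F(x)$ amounts to placing in $\B(x,r)$ the vector
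\begin{equation}\label{Mplace}
r^{-\Delta}e+\delta^{-\Delta}S_{\delta/r}\Pi_{>\Delta}F ,
\end{equation}
whose second term has $\cK_n$ norm at most $K\delta^\gamma r^{-\Delta-\gamma}$. This gives the limit formula, locally uniformly in the points, and proves part (1).

\subsection{The dichotomy}

We have $\dot M^F_\delta=M_\delta^{\dot F-\Delta F}$, where $\dot F=\partial_\delta S_\delta F|_{\delta=1}\in\cP$. Since $(e_A,\dot F)=[A](e_A,F)$, the polynomial $\dot F-\Delta F$ is a regularization of $0$. So is the difference of two regularizations of $e$. Property M1 is immediate from (\ref{MF}). Properties M2 and M3 follow from (\ref{factor}) and (\ref{Mplace}). All three hold with $\epsilon=0$.

The proof in \S\ref{belowsec} now applies and gives part (2). The limit formula of part (1) supplies (\ref{inc}) for disjoint supports.

By (\ref{cftcluster}), the first two steps of \S\ref{abovesec} apply too. Put $c(u)=\E[F\cdot T_{u,1}F]$. By scaling,
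\[
\E W_\delta(f)^2=a_\delta^{-2}\delta^{d-2\Delta}\int du\ c(u)\int dx\ f(x)f(x+\delta u).
\]
Write $\cO_e=\sum_A(e_A,e)\cO_A$. By (\ref{Mplace}), $c(u)=\langle\cO_e(0)\cO_e(u)\rangle+O(|u|^{-2\Delta-\gamma})$ at infinity, and the main term is homogeneous of degree $-2\Delta$. So the variance converges to $v(F)\int dx\,f^2$, with
\begin{equation}\label{intensity}
v(F)=\int_{\R^d}du\ c(u)\quad\text{if }\Delta>\tfrac d2,\qquad v(F)=\int_{S^{d-1}}du\ \langle\cO_e(0)\cO_e(u)\rangle\quad\text{if }\Delta=\tfrac d2 .
\end{equation}

The independence step used two more facts. The first is that $\E[M_\delta(x)G]$ stays bounded when $G$ is localized outside $\bar\B(x,r)$. Here (\ref{key}) bounds it by $r^{-\Delta}|F|\|G\|_2$. The second is (\ref{low}) for $\phi$, when $[\phi]<\frac d2$. By invariance, the covariance of $\phi$ off the diagonal is a multiple of $|x-y|^{-2[\phi]}$. So for $\rho\in C_c^\infty(\B)$ of integral one, $(\phi(\rho),S_\delta\phi(\rho))=O(\delta^{[\phi]})$. Hence $\Pi_{<[\phi]}\phi(\rho)=0$, and $\phi(\rho)$ is a regularization at dimension $[\phi]$. The associated field is $\phi(\rho_x^\delta)$, which converges to $\phi$. Proposition~\ref{moment} then gives (\ref{low}). This proves part (3).

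\subsection{Sharpness}

\begin{Lemma}\label{noise}
For every $N>d$ there is $Z\in\cP$ with $\Pi_{<N}Z=0$ and $v(Z)>0$.
\end{Lemma}

\noindent{\bf Proof:}
Let $N'>2d$. Start from a nonzero centered element of $\cP$, and apply $S_{1/2}-2^{-\beta}$ for each eigenvalue $\beta\in(0,N')$. The result $G$ satisfies $\Pi_{<N'}G=0$. It is nonzero in $L^2$, because $S_{1/2}$ is an isometry there.

Fix $z$ with $|z|=\frac12$, and for small $s$ put $Z_s=T_{0,s}G\cdot T_{z,s}G$. The bound on $|P|$ in the proof of Lemma~\ref{product} gives $|Z_s|=O(s^{N'/2})$. Fix $F_A\in\cP$ with $\Pi_{<N}F_A=e_A$, and put
\[
Z=Z_s-\sum_{[A]<N}(e_A,Z_s)F_A .
\]
Then $\Pi_{<N}Z=0$, and $|Z|+\|Z-Z_s\|_2=O(s^{N'/2})=o(s^d)$. For $|x|\ge3$, (\ref{key}) gives $|\E[Z\cdot T_{x,1}Z]|\le(|x|-1)^{-N}|Z|\|Z\|_2$. Therefore
\[
v(Z)=\int_{|x|\le3}dx\ \E[Z_s\cdot T_{x,1}Z_s]+o(s^d).
\]

The four factors in this expectation sit at $0,z,x,x+z$. One of these points is at distance at least $\min\{|x|,\frac12\}\ge|x|/6$ from the other three. It is $0$ if $x\cdot z\ge0$, and $z$ otherwise. Applying (\ref{key}) around this point bounds the integrand by $K\min\{1,(s/|x|)^{N'}\}$. For $x=su$ with $u$ fixed, the integrand tends to $(\E[G\cdot T_{u,1}G])^2$, by (\ref{cftcluster}). Dominated convergence gives
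\[
s^{-d}v(Z)\longrightarrow\int du\ \big(\E[G\cdot T_{u,1}G]\big)^2>0 .
\]
It remains to take $s$ small.
\qed

\medskip
Take $N>\max\{d,\Delta\}$ and $F'=F+Z$. Then $F'$ is a regularization of $e$, and
\[
\delta^{\Delta-\frac d2}\big(M_\delta^{F'}-M_\delta^F\big)(x)=\delta^{-\frac d2}\,T_{x,\delta}Z .
\]
Apply part (3) to $Z$, viewed as a regularization of $0$ at dimension $d$. The right side converges to white noise of intensity $v(Z)>0$. If $\Delta>\frac d2$, then $v$ is a nonnegative quadratic form on $\{F\in\cP:\Pi_{<\Delta}F=0\}$. Its zero set is a linear subspace which does not contain $Z$. This proves part (4) and completes the proof of Theorem~\ref{cft}.
\qed

\section{Reduction to four points: proof of Theorem~\ref{four}}\label{foursec}

By hypothesis $\CZ_B=\OPE_{B\one}^{[B]}$ inside correlations, with the same weight. So we may assume that the first $m$ factors are OPE factors, with levels $\Delta_i$, and the others are single fields. Normalize them as follows:
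\[
\begin{array}{lll}
P_i=|y_i-x_i|^{[A_i]+[B_i]}\,\OPE_{A_iB_i}^{\Delta_i}(y_i,x_i),&t_i=|y_i-x_i|/\ell_i&\text{for }i\le m,\\[2pt]
P_i=\ell_i^{[B_i]}\,\cO_{B_i}(x_i),&t_i=1&\text{for }i>m.
\end{array}
\]
Put $E=\prod_i(t_i\ell_i)^{-\epsilon}$. Since $\epsilon$ is arbitrary, we also write $E$ for its powers.

We will use the following \emph{crude bound}. Consider a correlation of boundedly many Euclidean images of the $P_i$. Suppose each image of $x_i$ is at distance at least $c\ell_i$ from the reference points of the other factors. If $\eta$ is small in terms of $c$, the correlation is $\lesssim E$. To see this, expand all OPE factors and use (\ref{Cbd}) and the BFNNB.

\subsection{A gain at one pair}

Let $L\ge2n$ be a power of two. We claim that if the level of $P_1$ is replaced by any $N\ge0$, then for small $\eta$,
\begin{equation}\label{wedge}
|\langle P_1\cdots P_n\rangle|\lesssim E\,t_1^{N/L}.
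\end{equation}

Cut space into $L$ equal wedges by $L/2$ hyperplanes through an axis of codimension two containing $x_1$. Rotate this arrangement at random around $x_1$. If $c_0=c_0(L,d)$ is small, then with positive probability every $x_j$, $j\ne1$, is at distance at least $2c_0|x_j-x_1|$ from all walls. Fix such a rotation. Some wedge is empty. Translate the arrangement by $c_0\ell_1$, so that $x_1$ lies on the bisector of that wedge. Since $|x_j-x_1|\ge\max\{\ell_1,\ell_j\}$, no wall crosses another point. Now $x_1$ is alone in its wedge, and every $x_i$ is at distance at least $c\ell_i$ from the walls, with $c=c(L,d)$.

Suppose a run of $2^j\le L/2$ consecutive wedges, including that of $x_1$, is occupied by mirror images of $P_1$. Initially $j=0$. Apply Cauchy-Schwarz across the wall at one end of the run. This produces two symmetrized configurations. We estimate the one not built from the run by the crude bound. In the other, the run has doubled. The crude bound applies at every step, because each wedge always contains an isometric copy of the content of one original wedge.

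After $\log_2L$ steps, $|\langle P_1\cdots P_n\rangle|\lesssim E\,\langle P_{\rm ring}\rangle^{1/L}$. Here $P_{\rm ring}$ is a product of $L$ images of $P_1$, one of which is $P_1$ itself. They sit at the vertices of a regular polygon of radius $c_0\ell_1$. Some hyperplane separates $x_1$ from the other vertices and stays at distance of order $\ell_1$ from all of them. Apply Cauchy-Schwarz across it. Then (\ref{mirror}) and the crude bound give $\langle P_{\rm ring}\rangle\lesssim E\,t_1^N$. This proves (\ref{wedge}).

\subsection{The gain at all pairs}

Let $\gamma>0$ be such that no dimension lies in any interval $(\Delta_i,\Delta_i+2\gamma)$. We prove by induction on $m$ that
\[
|\langle P_1\cdots P_n\rangle|\lesssim E\prod_{i\le m}t_i^{\Delta_i+2\gamma}.
\]
For $\epsilon\le\gamma$ this implies the EFNNB. The case $m=0$ is the BFNNB. For $m\ge1$, relabel so that $t_1$ is the smallest $t_i$, and put $N=L\sum_{i\le m}(\Delta_i+2\gamma)$. Write
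\[
\OPE_{A_1B_1}^{\Delta_1}(y_1,x_1)=\OPE_{A_1B_1}^N(y_1,x_1)+\sum_{\Delta_1<[C]\le N}\cC_{A_1B_1}^C(y_1,x_1)\,\cO_C(x_1).
\]
The first term is bounded by (\ref{wedge}), since $t_1^{N/L}\le\prod_{i\le m}t_i^{\Delta_i+2\gamma}$. After normalization, each other term is a normalized single field times a coefficient $\lesssim E\,t_1^{[C]}\le E\,t_1^{\Delta_1+2\gamma}$. The induction hypothesis applies to it. Only finitely many lists of factors occur, so one $\eta>0$ serves for all.
\qed

\section{A detailed example: the critical planar Ising model}\label{ising}

\subsection{The spin field}

We use the following known facts~\cite{CGN,CHI,Du}; see also~\cite[\S1]{Ab}. The scaling limit of the critical Ising magnetization on $\R^2=\mathbb C$ is a random distribution $\sigma$ with all moments. Suitably normalized, its moments are the integrals of
\begin{equation}\label{spin}
\langle\sigma(x_1)\cdots\sigma(x_n)\rangle=\Big(2^{-n/2}\sum_{q\in\{\pm1\}^n,\ \sum q_i=0}w_q(x)\Big)^{1/2},\qquad w_q(x)=\prod_{i<j}|x_i-x_j|^{q_iq_j/2}.
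\end{equation}
These functions satisfy the BFNNB with $[\sigma]=\frac18$. They are M\"obius covariant, and they inherit reflection positivity from the lattice. Thus $\sigma$ is a unitary conformal random field. The EFNNB for this model was left open in~\cite{Ab}.

\begin{Corollary}
The field $\sigma$ is gapped, so the EFNNB holds for all its scaling operators. Let $\rho\in C_c^\infty(\B)$ be nonnegative with integral one, and put $c_\rho=\frac12\int dy\,dz\,\rho(y)\rho(z)|y-z|^{3/4}$. Then
\[
\frac{\sigma(\rho_x^\delta)^2-\E\,\sigma(\rho_x^\delta)^2}{c_\rho\,\delta^{3/4}\sqrt{2\pi\log(1/\delta)}}
\]
converges, in the sense of Theorem~\ref{above}, to a standard white noise independent of $\sigma$.
\end{Corollary}

\subsection{Proof of the corollary}

For distinct points $y=(y_1,\dots,y_n)$ in $\B$, the mollified products of the $\sigma(y_j)$ converge in $\cH$ to a vector $\Psi(y)$. This follows from the continuity of (\ref{spin}). By the BFNNB, $|\Psi(y)|$ is locally integrable. So smeared monomials are Bochner integrals of the $\Psi(y)$, and these vectors span a dense subspace. Vectors with numbers of points of opposite parity are orthogonal.

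Let $x$ have $m$ points and $y$ have $n$ points. Apply (\ref{spin}) at the points $1/\bar x_i$ and $\delta y_j$, with the covariance factors $|x_i|^{-1/4}$ and $\delta^{1/8}$. We find
\[
\big(\Psi(x),\delta^D\Psi(y)\big)^2=2^{-\frac{m+n}2}\sum_{Q\in\mathbb Z}\delta^{Q^2/4}\sum_{\sum q_i=\sum q'_j=Q}w_q(x)\,w_{q'}(y)\prod_{i,j}|1-\delta\bar x_iy_j|^{-q_iq'_j/2}.
\]
The last product equals
\[
\exp\Big(\sum_{l\ge1}\frac{\delta^l}{2l}\,\mathrm{Re}\Big[\sum_iq_i\bar x_i^{\,l}\ \sum_jq_j'y_j^l\Big]\Big).
\]
In the even sector the square is therefore a power series $\sum_{j\ge0}\delta^jK_j(x,y)$. In the odd sector it is $\delta^{1/4}$ times such a series. Each $K_j$ is a kernel of finite rank on the union of all configuration spaces of that parity. Moreover $K_0(x,y)=a(x)a(y)$ with $a>0$. In the odd sector this uses the symmetry $q\mapsto-q$.

Take the square root by the binomial series. Then $(\Psi(x),\delta^D\Psi(y))$ is a series in $\delta^j$, or in $\delta^{j+1/8}$, which converges for small $\delta$. Its coefficients have finite rank, since pointwise products of finite rank kernels do. By uniqueness of Laplace transforms, the spectrum of $D$ lies in $\mathbb N\cup(\frac18+\mathbb N)$, where $0\in\mathbb N$. The coefficients are the Gram kernels of the spectral projections. So all multiplicities are finite, and that of $0$ is one. Hence $\sigma$ is gapped.

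For $m=n=2$ the expansion begins
\[
\big(\Psi(x),\delta^D\Psi(y)\big)=\big(|x_1-x_2||y_1-y_2|\big)^{-1/4}\Big(1+\frac\delta4|x_1-x_2||y_1-y_2|+O(\delta^2)\Big).
\]
Thus $\Pi_{\le1}\Psi(y)=|y_1-y_2|^{-1/4}+\frac12|y_1-y_2|^{3/4}\varepsilon$, where $\varepsilon$ is a unit eigenvector of dimension $1=\frac d2$. It is the energy operator. So $F=\sigma(\rho)^2-\E\sigma(\rho)^2$ is a regularization of $c_\rho\varepsilon$, and
\[
M_\delta^F(x)=\delta^{-3/4}\big(\sigma(\rho_x^\delta)^2-\E\,\sigma(\rho_x^\delta)^2\big).
\]
The same expansion of (\ref{spin}), with one pair of points near $0$ and one near $u$, gives $\langle\cO_\varepsilon(0)\cO_\varepsilon(u)\rangle=|u|^{-2}$. By (\ref{intensity}), $v(F)=2\pi c_\rho^2$. Theorem~\ref{cft} now gives the corollary.
\qed

\end{document}
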